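\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\E{\mathbb E}
\def\HH{\mathcal H}\def\NN{\mathcal N}\def\FF{\mathcal F}
\def\KO{{\rm KO}}\def\TMF{{\rm TMF}}\def\tmf{{\rm tmf}}\def\MString{{\rm MString}}
\def\Spin{{\rm Spin}}\def\String{{\rm String}}\def\Tr{{\rm Tr}}\def\Wit{{\rm Wit}}
\def\Ind{{\rm Ind}}\def\Sym{{\rm Sym}}\def\dist{{\rm dist}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Quantization of torsion string bordism classes]{Quantization of torsion string bordism classes by $2|1$-dimensional field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

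\begin{abstract}
We construct interacting two-dimensional quantum field theories with $\mathcal N=(0,1)$ supersymmetry, namely Landau--Ginzburg models with a finite gauge group. They have no ultraviolet cutoff and are unitary, causal and modular invariant. Every torsion class in the string cobordism of a closed manifold is the vacuum manifold of a family of these theories, and the families index of the supercharge is its Witten genus. This applies in particular to representatives of all torsion classes in $\pi_*\tmf$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The Stolz--Teichner program \cite{ST04,ST11} predicts a factorization of the families Witten genus,
\begin{equation}\label{eq:conj}
\MString^{-d}(M)\overset{\rm quantize}{\dashrightarrow}
\left\{\begin{array}{c}2|1\text{-dimensional field theories}\\ \text{of degree $-d$ over $M$}\end{array}\right\}
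\dashrightarrow \TMF^{-d}(M)\to \KO^{-d}(M)(\!(q)\!).
\end{equation}
Berwick-Evans constructed versions of both dashed arrows in dimension $1|1$, where quantization comes from the Bismut superconnection \cite{BE1}. In dimension $2|1$ the first arrow asks for an interacting quantum field theory, Witten's supersymmetric sigma model \cite{Witten}. A partial construction appears in \cite{BE2}. It captures the index theory of the sigma model, but does not give a local theory. Locality is the property expected to separate $\TMF$ from its approximations by K-theory.

We carry out quantization by local theories on the torsion subgroup of $\MString^{-d}(M)$, and for all framed families. The input is the following.

\begin{defn}\label{def:LG}
A \emph{Landau--Ginzburg datum} of degree $-d$ consists of a finite group $\Gamma$, real representations $V$ and $E$ with string structures over $B\Gamma$ such that $\dim V-\dim E=d$, and a smooth equivariant map $W\colon V\to E$ with
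\begin{equation}\label{eq:symbol}
|\partial^\beta W(y)|\le C_\beta(1+|y|)^{\frac12-|\beta|},\qquad |W(y)|^2\ge c|y|-C,\qquad {\rm supp}\,\widehat W\subset\{|k|\le \tfrac1{100}\}
\end{equation}
for some $c>0$. For convenience we take $\dim V$ even, and $\dim V,\dim E\ge5$ if $\Gamma\neq1$. In a \emph{family} over a compact manifold $M$, the map $W$ varies smoothly in the symbol topology, with $c$ and $C$ fixed.
\end{defn}

On a spin circle of length $L$ consider a boson $\phi$ and a chiral fermion $\psi$ valued in $V$, and a fermion $\lambda$ of the opposite chirality valued in $E$. Let $H_0$, $P$ and $Q_0$ be the free Hamiltonian, momentum and supercharge. The interacting operators are formally
\begin{equation}\label{eq:formal}
H=H_0+\int\Big(\tfrac12|W(\phi)|^2+i\lambda\cdot\nabla W(\phi)\psi\Big)dx,\qquad Q=Q_0+\int\lambda\cdot W(\phi)\,dx .
\end{equation}
They act on the Hilbert space of the $\Gamma$-orbifold, which includes the twisted sectors. In \S\ref{sec:cutoff} we define operators $H_\kappa$ and $Q_\kappa$ by smearing the fields at a scale $\kappa>0$ and Wick ordering $W$.

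\begin{thm}\label{thm:exist}
For every Landau--Ginzburg datum, every $L$ and both spin structures, there is a self-adjoint operator $H$ commuting with $P$ such that $e^{-tH_\kappa}\to e^{-tH}$ in trace norm as $\kappa\to0$, for all $t>0$. It has the following properties.
\begin{enumerate}
\item \emph{Supersymmetry.} On the periodic circle, $Q_\kappa$ converges in the norm resolvent sense on each eigenspace of $P$. The limit $Q$ is odd, self-adjoint and Clifford linear, and $Q^2=H-P$.
\item \emph{Causality.} Let $A$ and $B$ be bounded $\Gamma$-invariant functions of the time-zero fields in intervals $I$ and $J$. The graded commutator $[e^{itH}Ae^{-itH},B]$ vanishes for $|t|<\dist(I,J)$.
\item \emph{Modular invariance.} The partition function $\Tr((\pm1)^{\sf F}e^{isP-tH})$ of the flat spin torus $\C/(L\Z+(s+it)\Z)$ depends on the oriented basis of its lattice only through the multiplier of $d$ free chiral fermions.
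\end{enumerate}
In a family, $e^{-tH}$ is continuous in trace norm and the resolvents in (1) are continuous in norm.
\end{thm}

Call a family \emph{regular} if $W\colon M\times V\to E$ is transverse to $0$ and $\Gamma$ acts freely on $\widetilde X=W^{-1}(0)$. Its \emph{vacuum manifold} is $\pi\colon X=\widetilde X/\Gamma\to M$. The virtual bundle $T_\pi=TX-\pi^*TM$ is associated with $V-E$, so it is string. For closed $M$ we obtain a class in $\MString^{-d}(M)$, with families Witten genus
$$
\Wit(\pi)=\pi_!\Big(\bigotimes_{k\ge1}\Sym_{q^k}(T_\pi-d)\Big)\in\KO^{-d}(M)[\![q]\!].
$$

\begin{thm}\label{thm:quant}
Let $M$ be a closed manifold, and let $\xi\in\MString^{-d}(M)$ be a torsion class or the image of a framed class. Then $\xi$ is represented by the vacuum manifold of a regular family of Landau--Ginzburg data over $M$. The families index of the supercharge in the resulting theories is $\eta(q)^{-d}\,\Wit(\xi)$.
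\end{thm}

Here $\eta$ is the Dedekind function. The index is carried by the untwisted sector, which has a real structure, and the other sectors contribute zero. Proposition~\ref{prop:index} gives the precise statement.

\begin{cor}\label{cor:tmf}
\leavevmode
\begin{enumerate}
\item Every closed string manifold with vanishing Pontryagin numbers is string bordant to the vacuum manifold of a theory in Theorem~\ref{thm:exist}. This covers all string manifolds of dimension not divisible by $4$.
\item Every torsion class in $\pi_*\tmf$ is the image of such a vacuum manifold under the string orientation \cite{AHR}.
\item For every $\xi\in\MString^{-d}(M)$ and $k\ge2$, the reduction of $\xi$ mod $k$ is represented by a regular family over the product of $M$ with a manifold that retracts onto a mod $k$ Moore space.
\end{enumerate}
\end{cor}

\subsection{The main idea}

At low energy one expects \eqref{eq:formal} to describe the sigma model on $W^{-1}(0)/\Gamma$. This description, and its relation with the Pontryagin--Thom construction, comes from the physics literature \cite{GJFW,GJF}. Its advantage is that the target $V$ is flat.

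The zero locus does not change under rescaling of $V$ or under a small perturbation of $W$. We use this freedom to impose \eqref{eq:symbol}. Then $\nabla W$ and $\nabla|W|^2$ are bounded, and Wick ordering at scale $\kappa$ costs only a tiny power of $\kappa^{-1}$. One divergence remains in the potential and one in the fermion loop. They cancel by the Cauchy--Pompeiu formula, and what is left has Gaussian tails.

A vacuum manifold has a stably flat tangent bundle with finite holonomy. The topological half of the paper shows that, up to bordism, this is no restriction on torsion classes.

\subsection{Technical overview}

We construct $H$ from functional integrals on tori. Their limits do not remember the direction of smearing, which gives modular invariance. Causality follows from a Lieb--Robinson bound \cite{LR} whose excess velocity tends to zero with $\kappa$. We construct $Q$ as a form perturbation of an operator built from a Dirac operator on $V$ and free oscillators, which computes the index.

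The closest analytic results are those of Jaffe, Lesniewski and Weitsman on Wess--Zumino models on a cylinder \cite{JLW,JL,Jaffe}. Those models have equally many left- and right-moving fermions, so they have degree zero. Exactly solvable conformal theories realize particular elliptic genera in other degrees, e.g., see \cite{Pei}. We borrow regularized determinants from Seiler's work on the Yukawa model \cite{Seiler}, and the martingale in the scale parameter from work on the sine-Gordon model \cite{LRV}. The relation between string structures and orbifold anomalies goes back to Freed and Vafa \cite{FV}.

\begin{rmk}
Our results do not give all of the first arrow in \eqref{eq:conj}. Classes with nonzero Pontryagin numbers are treated only with finite coefficients. We construct the operators attached to circles, cylinders and tori, continuously in the point of $M$, together with causal local algebras. We do not assemble them into a fully extended functor. Bordisms give paths of theories (Remark~\ref{rmk:paths}), but we do not prove independence of the choice of $\Gamma$, $V$ and $E$. Finally, the index in $\KO(\!(q)\!)$ misses much of the torsion in $\pi_*\tmf$, and we do not claim that the corresponding theories are nontrivial up to deformation.
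\end{rmk}

\subsection*{Outline}
We treat free orbifolds in \S\ref{sec:free} and the cutoff models in \S\ref{sec:cutoff}. The basic estimates are in \S\ref{sec:est}. We construct $H$ in \S\ref{sec:limit} and $Q$ in \S\ref{sec:Q}. The topology and the proofs of the main theorems are in \S\ref{sec:top}.

\section{Free fields and string structures}\label{sec:free}

\subsection{Conventions}
Fix a spin structure on the circle and $g\in\Gamma$. The fields satisfy $\phi(x+L)=g\phi(x)$, and likewise for $\psi$ and $\lambda$ with the sign given by the spin structure. Write $\dot\phi$ for the canonical momentum. In components,
$$
[\phi(x),\dot\phi(x')]=i\delta(x-x'),\qquad \{\psi(x),\psi(x')\}=\{\lambda(x),\lambda(x')\}=\delta(x-x'),
$$
$$
H_0=\tfrac12\int(\dot\phi^2+\phi'^2+i\psi\psi'-i\lambda\lambda'),\qquad P=-\int(\dot\phi\phi'+\tfrac i2\psi\psi'+\tfrac i2\lambda\lambda').
$$
Ground state energies and momenta are zeta regularized. On the periodic circle, $Q_0=\int\psi\cdot(\dot\phi+\phi')$ satisfies $Q_0^2=H_0-P$.

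These operators act on $\HH_g=L^2(V^g)\otimes\FF_b\otimes\FF_f$. The variable $y\in V^g$ is the constant mode of $\phi$, and $\FF_b$, $\FF_f$ are the Fock spaces of the remaining bosonic modes and of the fermions. Let $\NN_b$ and $\NN_f$ be $1$ plus the energy of the bosonic and fermionic oscillators, and put $\NN=\NN_b+\NN_f$.

On the periodic circle with $g=1$, the fermion zero modes act on the left of the Clifford algebra of $V\oplus E$. The right action is Morita equivalent to a Clifford action of degree $-d$, in the conventions of \cite{BE1}. The proof below transports it to the twisted sectors. On the periodic circle we divide traces by $2^{(\dim V+\dim E)/2}$, and supertraces are Clifford supertraces.

\subsection{The orbifold}
Suppose $h$ commutes with $g$ and is implemented on $\HH_g$ by $\hat h$. A trace of $(\pm1)^{\sf F}\hat h\,e^{isP-tH_0}$ with time-ordered field insertions is a correlator on a flat spin torus $\Sigma$. This torus has coordinate $z=x+it$, a $\Gamma$-bundle, and an oriented basis $(L,s+it)$ of its lattice. Any other oriented basis takes this form after a rotation.

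\begin{prop}\label{prop:free}
The string structures determine even, Clifford linear unitaries $\hat h\colon\HH_g\to\HH_{hgh^{-1}}$. They implement $h$ on the fields and define an action of $\Gamma$, which is the natural one for $g=1$. A change of oriented basis multiplies all fermionic torus correlators by the same constant as for the trivial $\Gamma$-bundle.
\end{prop}

\begin{proof}
On bosons we use the natural action. We treat $\lambda$, since $\psi$ is its mirror image. Let $G=\Spin(E)$. The untwisted Fock space $\FF$ is a level one representation of the loop group of $G$ \cite{PS}.

Let $\mathcal S$ be the following 2-group. Its objects are smooth paths $\gamma\colon[0,L]\to G$ that equal $1$ near $0$ and are constant near $L$. A morphism $\gamma\to\gamma'$ is a unitary implementing the loop $\gamma'^{-1}\gamma$. The product uses the canonical conjugation action of paths on implementers. This is the string 2-group \cite{BCSS,LW}. Hence a string structure gives a monoidal functor $g\mapsto\gamma_g$ lifting $\Gamma\to G$. We may take each $\gamma_g$ to be \emph{late}, meaning equal to $1$ on $[0,L/2]$. Multiplication by $\gamma_g$ identifies untwisted and $g$-twisted spinors. It thereby makes $\FF$ a model for the $g$-twisted Fock space, and morphisms of $\mathcal S$ intertwine these models.

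The constant loop $h$ acts canonically on $\FF$ and maps the model for $\gamma$ to the model for $h\gamma h^{-1}$. Choose an \emph{early} path $\beta_h$, equal to $h$ on $[L/2,L]$. Conjugation by $h$ and by $\beta_h$ agree on late paths and on morphisms between them. An isomorphism $\beta\to\beta'$ in $\mathcal S$ identifies conjugation by $\beta$ with conjugation by $\beta'$. The identification does not depend on the isomorphism, because $U(1)$ is central. For two early paths it is the identity on late paths, because loops with disjoint supports commute. So the action of $\Gamma$ on late paths by constant conjugation is identified, compatibly with products, with conjugation through $h\mapsto\gamma_h$. Define $\hat h$ as the constant loop $h$ followed by
\begin{equation}\label{eq:hat}
h\gamma_gh^{-1}\simeq\gamma_h\gamma_g\gamma_h^{-1}\simeq\gamma_{hgh^{-1}}.
\end{equation}
Coherence of the monoidal functor shows that this is an action.

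To compute correlators, restrict the functor along the holonomy $\Z^2\to\Gamma$. Two lifts of $\Z^2\to G$ to $\mathcal S$ differ by a class in $H^2(\Z^2;U(1))$. This multiplies $\hat h$ by the value of an alternating bicharacter on the basis, which is the same for all oriented bases. We may therefore use any lift.

Since $G$ is simply connected, $g=e^{2\pi ia}$ and $h=e^{2\pi ib}$ lie in one maximal torus. Take the strict lift $\gamma_g=e^{2\pi ia\vartheta}$, $\gamma_h=e^{2\pi ib\vartheta}$, and take $\beta_h=e^{2\pi ib\vartheta_0}$. Here $\vartheta$ is a late and $\vartheta_0$ an early smooth step from $0$ to $1$. The currents satisfy ${\rm Ad}_{\gamma_g^{-1}}J(f)=J(f)+\int a\cdot f\,d\vartheta$. Hence \eqref{eq:hat} is the scalar
$$
\exp\Big(2\pi i\,a\cdot b\int(\vartheta_0-\vartheta)\,d\vartheta\Big)=e^{\pi i\,a\cdot b}.
$$
Put $\tau=(s+it)/L$, $q=e^{2\pi i\tau}$ and $w=a\tau+b$. Up to a fixed constant, each complex fermion contributes
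$$
\eta^{-1}\sum_{n\in\Z+\mu}q^{(n+a)^2/2}e^{2\pi i(n+a/2)b}e^{2\pi in\nu}=e^{\pi iw\,{\rm Im}\,w/{\rm Im}\,\tau}\;\frac{\theta_{\mu\nu}(w,\tau)}{\eta(\tau)},
$$
where $\mu,\nu\in\{0,\frac12\}$ give the spin structure. By the transformation law of theta functions, a change of basis multiplies this by a constant independent of $w$. If $\dim E$ is odd, there is one further untwisted fermion. For generic $(a,b)$ a correlator is this amplitude times a Pfaffian of Green's functions, and these are intrinsic to $\Sigma$. Continuity in $(a,b)$ gives the remaining cases.
\end{proof}

The Hilbert space of the orbifold is $(\bigoplus_g\HH_g)^\Gamma$. A trace over it is $|\Gamma|^{-1}$ times the sum of the twisted traces over commuting pairs $(g,h)$. From now on we work in one sector $\HH_g$ at a time.

\begin{rmk}\label{rmk:wick}
On a given torus, the even fermionic correlators form a finite linear combination of Pfaffian functionals. The two-point kernels $S_\lambda,S_\psi$ of each functional are antisymmetric and smooth off the diagonal, and near the diagonal
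\begin{equation}\label{eq:prop}
S_\lambda(z,w)=\frac{i}{2\pi(z-w)}+\text{smooth},\qquad S_\psi(z,w)=\frac{-i}{2\pi(\bar z-\bar w)}+\text{smooth}.
\end{equation}
Without zero modes this is Wick's theorem. With $2k$ zero modes of one chirality, a correlator is proportional to the coefficient of $c^k$ in ${\rm Pf}(S+cB)$, where $B$ is a symplectic form on the zero modes. This polynomial has degree at most $k$, so the coefficient is a fixed combination of $k+1$ values. With an odd number of zero modes, the even correlators vanish.
\end{rmk}

\section{The models with an ultraviolet cutoff}\label{sec:cutoff}

From now on $\delta=10^{-3}$. A function is \emph{band limited} if its Fourier transform is supported in $|k|\le\frac1{50}$. This includes $W$, $|W|^2$ and $W\otimes W$. Constants implicit in $\lesssim$ may depend on the circle or torus and on the family of data, but never on $\kappa$ or $y$.

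\begin{lem}\label{lem:band}
Let $A$ be a symmetric matrix with $\|A\|\le\log(1/\ell)+O(1)$, where $0<\ell\le1$. On band limited functions, $e^{A(\nabla,\nabla)}$ is convolution with a Schwartz function $K$ such that $\int K=1$ and $\int(1+|y|)|K(y)|\,dy\lesssim\ell^{-\delta}$.
\end{lem}

\begin{proof}
Take $\widehat K(k)=\chi(k)e^{-A(k,k)}$, where $\chi=1$ for $|k|\le\frac1{50}$ and $\chi=0$ for $|k|\ge\frac3{100}$. Each derivative of $\widehat K$ is bounded by a polynomial in $\|A\|$ times $e^{9\cdot10^{-4}\|A\|}$.
\end{proof}

Fix a smooth even probability density $\rho$ supported in $[-1,1]$, and put $\rho_\kappa=\kappa^{-1}\rho(\cdot/\kappa)$. Let $\phi_\kappa$ and $\psi_\kappa$ be the convolutions of $\phi$ and $\psi$ with $\rho_\kappa$ in the variable $x$. Set
$$
W_\kappa=e^{-c_\kappa\Delta/2}W,\qquad c_\kappa=-\frac1{2\pi}\iint\log|x-x'|\,\rho_\kappa(x)\rho_\kappa(x')\,dx\,dx'.
$$
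The constant $c_\kappa$ is independent of $L$ and $g$. Define $H_\kappa$ and $Q_\kappa$ by replacing $W,\phi,\psi$ with $W_\kappa,\phi_\kappa,\psi_\kappa$ in the integrals in \eqref{eq:formal}. They commute with $P$ and $\Gamma$. Let $\mathcal D$ be the space of smooth vectors of $\NN-\Delta_y+|y|^2$.

\begin{lem}\label{lem:cutoff}
The integral of the Yukawa term $i\lambda\cdot\nabla W_\kappa(\phi_\kappa)\psi_\kappa$ over an interval of length at most $\kappa$ has norm $\lesssim\kappa^{-\delta}$. The operator $H_\kappa$ is essentially self-adjoint on $\mathcal D$, and $e^{-tH_\kappa}$ is trace class. The operator $Q_\kappa$ preserves $\mathcal D$, and $Q_\kappa^2=H_\kappa-P$ there.
\end{lem}

\begin{proof}
The norm of a fermion bilinear is bounded by a multiple of the trace norm of its kernel. For an interval $I$ of length at most $\kappa$, the operator $f\mapsto 1_I(\rho_\kappa*f)$ has trace norm $O(1)$, by scaling. Also $\|\nabla W_\kappa\|_\infty\lesssim\kappa^{-\delta}$ by Lemma~\ref{lem:band}. This proves the first claim.

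The function $|W_\kappa|^2$ is Lipschitz and differs from $|W|^2$ by a bounded function. So for fixed $\kappa$, the difference between $H_\kappa$ and $H_0+\frac L2|W(y)|^2$ is bounded relative to $\NN^{1/2}$. The second claim follows from the Kato--Rellich theorem and \eqref{eq:symbol}. All derivatives of $W_\kappa$ are bounded and the smearing is smooth, so $Q_\kappa$ preserves $\mathcal D$. The identity then follows from the commutation relations.
\end{proof}

\section{Estimates for Wick ordered fields}\label{sec:est}

Let $\Sigma$ be a circle or a flat torus with a $\Gamma$-bundle, and let $j=\dim\Sigma$. We view sections as equivariant functions on the universal cover. Fix $r<1$ smaller than a tenth of the length of the shortest closed geodesic, and assume $0\le\kappa,\kappa'\le r/10$. The value $\kappa=0$ means no smearing.

Choose a smooth radial function $\Phi$ on $\R^2$, supported in the unit disc, with $\widehat\Phi\ge0$ and $\Phi(0)=1/2\pi$. Following \cite{Bau}, put
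$$
C^\ell(u)=\int_\ell^r\Phi(u/\ell')\,\frac{d\ell'}{\ell'},\qquad C(u)=C^0(u)=-\frac1{2\pi}\log|u|+\text{smooth}.
$$
By scaling, the integral over all $\ell'>0$ has Fourier multiplier $|p|^{-2}$ on the plane and $1/(2|p|)$ on the line. These are the covariances of the Euclidean and the time-zero free field. The integral over $\ell'>r$, restricted to nonconstant modes, is the covariance of a smooth Gaussian field $\zeta$. Define
$$
\phi^\ell=y+\zeta+\varphi^\ell,\qquad 0\le\ell\le r.
$$
Here $y$ is a constant section, and $\varphi^\ell$ is independent of $\zeta$, has covariance $C^\ell$, and has independent increments in $\ell$. Thus $\phi^0$ is the free field whose constant mode is $y$ plus an independent Gaussian vector. We write $\|\cdot\|_n$ for the $L^n$ norm of a random variable, with $n\ge4$.

For $u$ in the Dirichlet domain of the lattice, put $Y^\ell(z)=(\phi^\ell_\kappa(z),\phi^\ell_{\kappa'}(z+u))\in V\oplus V$. Let $A^\ell$ be the covariance matrix of $Y^\ell(z)-Y^r(z)$. For $F$ band limited on $V\oplus V$ and $f$ a function on a fundamental domain, define
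$$
\wick{F(Y^\ell)}=(e^{-A^\ell(\nabla,\nabla)/2}F)(Y^\ell),\qquad O_u^\ell(F,f)=\int f(z)\,\wick{F(Y^\ell(z))}\,dz .
$$

\begin{lem}\label{lem:mart}
If $\nabla F$ is bounded, then $O_u=\lim_{\ell\to0}O_u^\ell$ exists and
\begin{equation}\label{eq:mart}
\|O_u-O_u^\ell\|_n\lesssim\sqrt n\,\ell^{j/2-\delta}\,\|\nabla F\|_\infty\|f\|_{L^2}.
\end{equation}
If $F$ is bounded, then $\|O_u\|_n\lesssim\sqrt n\,\|F\|_\infty\|f\|_{L^2}$. If moreover $j=2$ and $\kappa=\kappa'$, then
\begin{equation}\label{eq:holder}
\|O_u-O_0\|_n\lesssim\sqrt n\,|u|^{1/3}\,\|F\|_\infty\|f\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
By It\^o's formula, $O_u^\ell$ is a continuous martingale as $\ell$ decreases, with differential $\int f\,\wick{\nabla F(Y^\ell)}\cdot dY^\ell\,dz$. The kernel $\Phi(\cdot/\ell)/\ell$ has norm $\lesssim\ell^{j-1}$ on $L^2(\Sigma)$, and smearing and translation are contractions. By Lemma~\ref{lem:band}, the quadratic variation therefore accrues at a rate $\lesssim\ell^{j-1-2\delta}\|\nabla F\|_\infty^2\|f\|^2_{L^2}$. This bound is deterministic, so the increments are subgaussian and \eqref{eq:mart} follows.

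For bounded $F$, Bernstein's inequality bounds each derivative by a multiple of $\|F\|_\infty$. Taking $\ell=r$ gives the second claim.

For the last claim we may assume $|u|<r^2$, and we take $\ell=|u|^{1/2}$. We have $\|\phi_\kappa^\ell(z+u)-\phi^\ell_\kappa(z)\|_n\lesssim\sqrt n\,|u|/\ell$, and the matrices $A^\ell$ at $u$ and at $0$ differ by $O(|u|/\ell)$. Hence $\|O_u^\ell-O_0^\ell\|_n\lesssim\sqrt n\,|u|\,\ell^{-1-\delta}\|F\|_\infty\|f\|_{L^2}$. Now add \eqref{eq:mart} at $u$ and at $0$.
\end{proof}

Let $\Pi_\mu$, for $\mu=1,2,4,\dots$, be smooth Littlewood--Paley projections on $\Sigma$. Put
$$
|X|_*=\sum_\mu\mu^{-1/32}\|\Pi_\mu X\|_{L^4(\Sigma)}.
$$

\begin{lem}\label{lem:besov}
Let $W$ satisfy \eqref{eq:symbol}. Let either $X^\ell=1_S\wick{\nabla W(\phi^\ell_\kappa)}$ with $S\subset\Sigma$ measurable and $\alpha=0$, or $X^\ell=\wick{W(\phi_\kappa^\ell)}-W(y)$ and $\alpha=\frac14$. Then
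$$
\big\||X^0-X^\ell|_*\big\|_n\lesssim\sqrt n\,\ell^{1/32-2\delta},\qquad\big\||X^0|_*\big\|_n\lesssim n^{\alpha+32\delta}.
$$
\end{lem}

\begin{proof}
The function $\nabla W$ is bounded and $W$ is $\frac12$-H\"older. So Lemma~\ref{lem:band} gives $\|X^\ell(z)\|_n\lesssim\ell^{-2\delta}n^\alpha$ in both cases. The kernel of $\Pi_\mu$ has $L^1$ norm $O(1)$ and $L^2$ norm $O(\mu^{j/2})$.

For $\mu\le1/\ell$, \eqref{eq:mart} gives $\|\Pi_\mu(X^0-X^\ell)(z)\|_n\lesssim\sqrt n\,(\mu\ell)^{j/2}\ell^{-\delta}$. For $\mu>1/\ell$, apply \eqref{eq:mart} to $X^0-X^{1/\mu}$ and the pointwise bound to $X^{1/\mu}-X^\ell$. This gives the bound $\sqrt n\,\mu^{2\delta}$. Minkowski's inequality and summation over $\mu$ prove the first estimate. For the second, take $\ell=rn^{-16}$.
\end{proof}

\begin{rmk}\label{rmk:cont}
For $\ell>0$ the field $\phi^\ell$ is smooth. So $O_u^\ell$ and $X^\ell$ are continuous in $(\kappa,\kappa')$, including at $0$, and in the remaining data. The estimates are uniform, so $O_u$ and $X^0$ are continuous in the same parameters, in every $L^n$. At $\kappa=\kappa'=0$ they do not depend on the direction of smearing.
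\end{rmk}

\section{Removing the cutoff}\label{sec:limit}

\subsection{Torus amplitudes}
To compare different cutoffs, we use two at once. Fix a torus $\Sigma$ with basis $(L,s+iT)$. For $0\le t\le T$, $\kappa,\kappa'>0$ and $W,W'$ in a family, put
$$
Z=\Tr_{\HH_g}\big((\pm1)^{\sf F}\hat h\,e^{isP}e^{-(T-t)H_{\kappa'}(W')}e^{-tH_\kappa(W)}\big).
$$

\begin{prop}\label{prop:torus}
The function $Z(t,\kappa,\kappa',W,W')$ extends continuously to $\kappa,\kappa'\ge0$. For $\kappa=\kappa'=0$ and $W=W'$, a change of oriented basis multiplies it by the constant of Proposition~\ref{prop:free}.
\end{prop}

\begin{proof}
The torus is divided into two horizontal strips $S$ and $S'$. In the formulas below, $W$ and $\kappa$ are to be read as $W'$ and $\kappa'$ on $S'$.

\emph{Step 1: the functional integral.} Expand in the bounded Yukawa term and apply the Feynman--Kac formula to the boson. By Remark~\ref{rmk:wick}, $Z$ is a fixed finite linear combination of terms
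\begin{equation}\label{eq:FK}
Z_b\int_{V^{g,h}}dy\;\E\Big[e^{-\frac12\int_\Sigma|W_\kappa(\phi^0_\kappa)|^2}\,\mathcal P\Big],\qquad \mathcal P=\Big\langle\exp\Big(-i\int_\Sigma\lambda\cdot\mathsf m\,\psi_\kappa\Big)\Big\rangle .
\end{equation}
Here $\mathsf m=\nabla W_\kappa(\phi_\kappa^0)$, and $\langle\,\cdot\,\rangle$ is the Pfaffian functional of kernels \eqref{eq:prop}. The Gaussian constant mode of $\phi^0$ is absorbed by the integral over $y$. The factor $Z_b$ is $(\det'\Delta)^{-1/2}({\rm Area}/2\pi)^{\dim V^{g,h}/2}$, by Kronecker's limit formulas \cite{RS}, so it is independent of the basis.

Put $C_\kappa=\rho_\kappa*\rho_\kappa*C$ and $W^\flat=e^{(C_\kappa(0)-c_\kappa)\Delta/2}W$. Then $W_\kappa(\phi^0_\kappa)=\wick{W^\flat(\phi^0_\kappa)}$. As $\kappa\to0$, the number $C_\kappa(0)-c_\kappa$ has a limit that is independent of the direction of smearing. In particular $W^\flat$ satisfies \eqref{eq:symbol} uniformly.

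\emph{Step 2: the Pfaffian.} The logarithm of $\mathcal P$ is formally a sum over fermion loops. Separate the shortest loop by writing $\mathcal P=e^{\mathcal T/2}\mathcal R$, where
$$
\mathcal T=\iint S_\lambda^{ab}(z,w)\,S_{\psi_\kappa}^{ik}(z,w)\,\mathsf m^a_i(z)\,\mathsf m^b_k(w)\,dz\,dw
$$
and $S_{\psi_\kappa}$ is $S_\psi$ smeared in both variables. Let $\Lambda=(1-\Delta)^{1/4}$ and $\mathsf A=\Lambda^{-1}\mathsf m\rho_\kappa\Lambda^{-1}$. Up to a sign, let
$$
K=(\Lambda S_\lambda\Lambda)\,\mathsf A\,(\Lambda S_\psi\Lambda)\,\mathsf A^{\sf t}.
$$
The operators in parentheses are bounded. As power series in $\mathsf m$ we have $\mathcal R^2=\det_2(1+K)$.

If the two kernels are replaced by finite rank spectral truncations, $\mathcal P$ is a polynomial and so $\mathcal R$ is entire. We have $|\det_2(1+K)|\le e^{\|K\|^2_{\mathfrak S_2}/2}$, and $\det_2$ is continuous on the Schatten class $\mathfrak S_2$ \cite{Simon}. By Vitali's theorem, the untruncated series converges whenever $\mathsf A\in\mathfrak S_4$. It is continuous in $\mathsf A\in\mathfrak S_4$, and $|\mathcal R|\le\exp(C\|\mathsf A\|_{\mathfrak S_4}^4)$.

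We claim that $\|\Lambda^{-1}X\Lambda^{-1}\|_{\mathfrak S_4}\lesssim|X|_*$. In a matrix element of $\Pi_\mu X$, one of the two momenta has size $\gtrsim\mu$. Write $\Pi_\mu X$ as a product of two factors of size $|\Pi_\mu X|^{1/2}$. Apply the Kato--Seiler--Simon inequality \cite{Simon},
$$
\|f(z)a(p)\|_{\mathfrak S_8}\lesssim\|f\|_{L^8}\|a\|_{\ell^8},
$$
to each factor. The result is the bound $\mu^{-1/4}\|\Pi_\mu X\|_{L^4}$, which proves the claim.

Lemma~\ref{lem:besov} now shows that the $L^n$ norm of $\|\mathsf A\|^4_{\mathfrak S_4}$ is $O(n^{128\delta})$. Since $128\delta<1$, all moments of $\mathcal R$ are bounded uniformly in the parameters and in $y$. By Remark~\ref{rmk:cont} and the strong continuity of $\rho_\kappa$, the variable $\mathcal R$ is continuous in probability.

\emph{Step 3: the cancellation.} It remains to treat $e^{-\mathcal U/2}$, where $\mathcal U=\int|W_\kappa(\phi^0_\kappa)|^2-\mathcal T$. The function $C_\kappa$ is compactly supported, and it is Lipschitz for $\kappa>0$. It satisfies
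$$
|C_\kappa(u)|\le\log(1/|u|)+O(1),\qquad|\nabla C_\kappa(u)|\lesssim(\kappa+|u|)^{-1}.
$$
The second bound holds because the Cauchy transform of a smooth compactly supported function on the line is bounded. The same bounds hold with two different smearings. Put $k(u)=\bar\partial C_\kappa(u)/(\pi u)$, so that $|k(u)|\lesssim|u|^{-2}$. By \eqref{eq:prop}, $S_\psi-2i\bar\partial C$ is smooth near the diagonal. So if $z$ and $z+u$ lie in the same strip,
\begin{equation}\label{eq:kernel}
S_\lambda^{ab}S_{\psi_\kappa}^{ik}(z,z+u)=-k(u)\,\delta^{ab}\delta^{ik}+O(|u|^{-1}).
\end{equation}
If they lie in different strips, the product is $O(|u|^{-2})$.

On functions of $(y_1,y_2)\in V\oplus V$, put
$$
\mathsf D=\nabla_1\cdot\nabla_2,\qquad G=W^\flat(y_1)\cdot W^\flat(y_2),\qquad F_u=e^{C_\kappa(u)\mathsf D}\,\mathsf DG .
$$
The function $\mathsf DG$ is bounded, so $\|F_u\|_\infty\lesssim|u|^{-\delta}$. Within one strip, Wick's product formula gives
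$$
\mathsf m(z)\cdot\mathsf m(z+u)=\wick{F_u(Y^0(z))},\qquad|W_\kappa(\phi_\kappa^0(z))|^2=\wick{(e^{C_\kappa(0)\mathsf D}G)(Y^0(z))}\big|_{u=0}.
$$
The Cauchy--Pompeiu formula for the compactly supported function $u\mapsto(e^{C_\kappa(u)\mathsf D}-1)G$ reads
$$
e^{C_\kappa(0)\mathsf D}G=G-\int k(u)F_u\,du .
$$
Therefore
\begin{equation}\label{eq:U}
\mathcal U=\sum_{\text{strips }S}\Big(O_0(G,1_S)+\int k(u)\,(O_u-O_0)(F_u,1_S)\,du\Big)+\mathcal U'.
\end{equation}
The remainder $\mathcal U'$ is a finite sum of integrals $\int O_u(F'_u,f_u)\,du$ with $\|F'_u\|_\infty\lesssim|u|^{-\delta}$. These are of two kinds. The error in \eqref{eq:kernel} gives $f_u=O(|u|^{-1})$. Pairs of points in different strips give $f_u=O(|u|^{-2})$, supported on a set of area $O(|u|)$. In both cases $\|f_u\|_{L^2}\lesssim|u|^{-3/2}$.

By Lemma~\ref{lem:mart}, the integrands in \eqref{eq:U} and in $\mathcal U'$ have $L^n$ norms $\lesssim\sqrt n\,|u|^{-5/3-\delta}$. This is integrable in $u$. The first term of \eqref{eq:U} equals $\int_S\wick{|W^\flat|^2(\phi^0_\kappa)}$, and $|W^\flat|^2$ is Lipschitz. By \eqref{eq:mart} with $\ell=r$, it differs from ${\rm Area}(S)|W^\flat(y)|^2$ by $O(\sqrt n)$ in $L^n$. Altogether
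\begin{equation}\label{eq:Ubound}
\Big\|\mathcal U-\sum_S{\rm Area}(S)\,|W^\flat(y)|^2\Big\|_n\lesssim\sqrt n .
\end{equation}
Formula \eqref{eq:U} makes sense for $\kappa,\kappa'\ge0$. It is continuous in probability, by Remark~\ref{rmk:cont} and dominated convergence in $u$.

\emph{Step 4: conclusion.} By \eqref{eq:Ubound}, Step 2 and \eqref{eq:symbol}, we have $\|e^{-\mathcal U/2}\mathcal R\|_{L^2}\lesssim e^{-c|y|}$. So \eqref{eq:FK} extends continuously. At $\kappa=\kappa'=0$ and $W=W'$, the formulas for $\mathcal U$ and $\mathcal R$ involve neither the strips nor a direction. The basis enters only through the free fermionic correlators, and Proposition~\ref{prop:free} applies.
\end{proof}

\begin{cor}\label{cor:H}
There is a self-adjoint operator $H$ on $\HH_g$ such that $e^{-tH_\kappa}\to e^{-tH}$ in trace norm. The operator $e^{-tH}$ is continuous in $W$ in trace norm.
\end{cor}

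\begin{proof}
The squared Hilbert--Schmidt norm of $e^{-tH_\kappa(W)}-e^{-tH_{\kappa'}(W')}$ is a combination of three amplitudes $Z$. So Proposition~\ref{prop:torus} gives convergence to a limit $T_t$, and continuity in $W$, in that norm. Squaring gives both in trace norm.

The $T_t$ are positive and $T_t=T_1^t$. As $t\to0$ they converge strongly to the projection $\Pi$ onto $(\ker T_1)^\perp$. Fix a small $\kappa'>0$. Continuity of $Z$ at $t=0$, $\kappa=0$ gives $\Tr(\Pi e^{-H_{\kappa'}})=\Tr(e^{-H_{\kappa'}})$. Hence $\Pi=1$, and $H=-\log T_1$ is self-adjoint.
\end{proof}

\subsection{Causality}
Let $\mathcal A(I)$ be the von Neumann algebra generated by the time-zero fields $\phi,\dot\phi,\psi,\lambda$ in the interval $I$. Under $H_0$ these algebras propagate with speed $1$.

\begin{prop}\label{prop:causal}
If $A\in\mathcal A(I)$, $B\in\mathcal A(J)$ and $|t|<\dist(I,J)$, then $[e^{itH}Ae^{-itH},B]=0$.
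\end{prop}

\begin{proof}
Let $H_\kappa'$ be obtained from $H_\kappa$ by replacing $|W_\kappa|^2$ with $\min(|W_\kappa|^2,\kappa^{-3/2})$. We first show that $e^{itH'_\kappa}\to e^{itH}$ strongly. We have
$$
0\le H_\kappa-H'_\kappa\le\kappa^{3/2}\int|W_\kappa(\phi_\kappa)|^4\lesssim\kappa^{3/2-4\delta}\big(|y|^2+\NN+\log(1/\kappa)\big).
$$
Evolve a fixed vector of $\mathcal D$ for a bounded time with either Hamiltonian. The Yukawa term has norm $O(\kappa^{-1-\delta})$ and the potentials are nonnegative. So conservation of energy bounds the expectation of $H_0$ by $O(\kappa^{-1-\delta})$. The square of the velocity of $y$ is controlled by $H_0$, so the same bound holds for $|y|^2$. The expectation of $H_\kappa-H'_\kappa$ is thus $O(\kappa^{1/2-5\delta})$. Duhamel's formula and the Cauchy--Schwarz inequality show that $e^{itH_\kappa}-e^{itH'_\kappa}\to0$ weakly. By Corollary~\ref{cor:H}, $e^{itH'_\kappa}$ converges weakly to the unitary $e^{itH}$, and hence strongly.

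Divide the circle into cells of length between $\kappa/2$ and $\kappa$. Then $H'_\kappa=H_0+\sum_ih_i$. Each $h_i$ is even and lies in $\mathcal A(K_i)$ for an interval $K_i$ of length at most $3\kappa$. By Lemma~\ref{lem:cutoff}, $\|h_i\|\lesssim\kappa^{-1/2}$.

Let $\alpha_t$ and $\alpha_t^0$ be the evolutions generated by $H'_\kappa$ and $H_0$, and take $t>0$. For an interval $K$, let $b(K,t)$ be the supremum of $\|[\alpha_t(A),B]\|$ over the unit ball of $\mathcal A(K)$. Differentiate $[\alpha_s\alpha^0_{t-s}(A),B]$ in $s$ and use the Jacobi identity. One of the two resulting terms preserves the norm, and the other gives
$$
b(K,t)\le2\|B\|\,1_{\dist(K,J)\le t}+2\int_0^t\sum_{\dist(K_i,K)\le t-s}\|h_i\|\,b(K_i,s)\,ds .
$$
Let $\mathsf d(K)$ be the minimum over $K$ of the signed distance to $J$, taken negative inside $J$. Each term of the sum has $\mathsf d(K_i)\ge\mathsf d(K)-(t-s)$, and
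$$
\sum_{\mathsf d(K_i)\ge a}e^{-\mathsf d(K_i)/\kappa}\lesssim e^{-a/\kappa}.
$$
Hence $f(t)=\sup_Ke^{(\mathsf d(K)-t)/\kappa}b(K,t)$ satisfies $f(t)\le2\|B\|+C\kappa^{-1/2}\int_0^tf$. By Gronwall's inequality,
$$
b(I,t)\le2\|B\|\exp\big(C\kappa^{-1/2}t-(\dist(I,J)-t)/\kappa\big).
$$
This tends to zero with $\kappa$. Negative times are treated in the same way.
\end{proof}

\section{The supercharge and the families index}\label{sec:Q}

We work on the periodic circle, in one eigenspace of $P$ in $\HH_g$. Put
$$
D=Q_0+\int\lambda\cdot W(y)\,dx=D_W+Q_{\rm osc}.
$$
Here $Q_{\rm osc}$ is the free supercharge of the oscillators. Up to positive constants, $D_W$ is the Clifford linear Dirac operator of $V^g$ plus Clifford multiplication by $W\colon V^g\to E^g$. By \eqref{eq:symbol}, $1+D_W^2$ is comparable with $1-\Delta_y+|y|$. We have $D^2=D_W^2+Q_{\rm osc}^2$, and $Q_{\rm osc}^2$ is the energy minus the momentum of the oscillators. As the momentum is fixed, $\NN\lesssim1+D^2$. So $D$ has compact resolvent. It commutes with $\NN$.

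\begin{prop}\label{prop:Q}
The operators $Q_\kappa$ converge in the norm resolvent sense to a self-adjoint operator $Q$ with $Q^2=H-P$. In a family, $Q$ is norm resolvent continuous. It is homotopic to $D$ through such families of odd, Clifford linear, equivariant operators with compact resolvent.
\end{prop}

\begin{proof}
Write $Q_\kappa=D+B_\kappa$, where $B_\kappa=\int\lambda\cdot X_\kappa$ and $X_\kappa=W_\kappa(\phi_\kappa)-W(y)$. Realize $\FF_b$ as $L^2$ of the Gaussian measure on nonconstant modes. We apply Lemma~\ref{lem:besov} with $j=1$. The field $\phi^0$ there has an additional Gaussian constant mode, with covariance $A$, say. To remove it, apply the lemma to $e^{-A(\nabla,\nabla)/2}W^\flat$, average over this mode, and use Jensen's inequality. We find that $X_\kappa$ converges to a limit $X_0$ for the norm $|\cdot|_*$ in every $L^n$, and that
$$
\big\||X_\kappa|_*\big\|_n\lesssim n^{1/4+32\delta}.
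$$
Both statements are uniform in $y$, because the derivatives of $W$ are bounded. Since $3(\frac14+32\delta)<1$, the expectation $\E\exp(a|X_\kappa|_*^3)$ is bounded for each $a>0$, and $\E\exp(a|X_\kappa-X_0|_*^3)\to1$.

Gross's logarithmic Sobolev inequality \cite{Gross} gives the form bound $f\le C\NN_b+\log\E e^f$ for real functions $f$. Since the cube root is operator monotone,
$$
|X_\kappa|_*\lesssim\NN_b^{1/3},\qquad|X_\kappa-X_0|_*\le o(1)\,\NN_b^{1/3}.
$$
For a fixed $X$ and large $\mu$, the operator $\int\lambda\cdot\Pi_\mu X$ is an annihilation operator plus its adjoint. The annihilation operator has norm $\lesssim\|\Pi_\mu X\|_{L^2}$ and vanishes on states with $\NN_f<c\mu$. Summing over $\mu$ gives
$$
\Big\|\NN_f^{-1/32}\Big(\int\lambda\cdot X\Big)\NN_f^{-1/32}\Big\|\lesssim|X|_* .
$$
As $\frac16+\frac1{32}<\frac15$, the operators $\widetilde B_\kappa=\NN^{-1/5}B_\kappa\NN^{-1/5}$ converge in norm to a bounded operator $\widetilde B_0$. This operator depends linearly and continuously on $W$.

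Let $R=(D-ia)^{-1}$ with $a$ real. Then $\|\NN^{1/5}R\,\NN^{1/5}\|$ and $|a|\,\|\NN^{1/5}R\|^2$ are $O(|a|^{-1/5})$. For bounded self-adjoint $\widetilde B$ and large $|a|$, consider
\begin{equation}\label{eq:res}
R-R\,\NN^{1/5}\big(1+\widetilde B\,\NN^{1/5}R\,\NN^{1/5}\big)^{-1}\widetilde B\,\NN^{1/5}R .
\end{equation}
These operators are compact, satisfy the resolvent identity, and are adjoint to each other at $\pm a$. After multiplication by $-ia$ they converge strongly to $1$ as $|a|\to\infty$. So they are the resolvents of a self-adjoint operator. They are norm continuous in $\widetilde B$. They are also norm continuous in $W$, since a change of $W$ perturbs $D$ by a small relatively bounded operator.

For $\kappa>0$, $B_\kappa$ is bounded relative to $\NN^{1/4}$. So $Q_\kappa$ is self-adjoint on the domain of $D$, and its resolvent is \eqref{eq:res} with $\widetilde B=\widetilde B_\kappa$. Define $Q$ by taking $\widetilde B=\widetilde B_0$, and define the homotopy by scaling $\widetilde B_0$ to zero. By Lemma~\ref{lem:cutoff}, $Q_\kappa^2=H_\kappa-P$ as self-adjoint operators. Passing to the limit gives $Q^2=H-P$.
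\end{proof}

The untwisted sector has a real structure. It is the antiunitary involution that sends $\phi(x),\dot\phi(x),\psi(x),\lambda(x)$ to $\phi(-x),-\dot\phi(-x),-\psi(-x),\lambda(-x)$. It commutes with $\Gamma$, $P$, $D$ and $Q_\kappa$, and hence with $Q$ and the homotopy above. So each eigenspace of $P$ in $\HH_1^\Gamma$ has a families index in $\KO^{-d}(M)$, defined by energy cutoffs as in \cite[Appendix C]{BE1}. Put
$$
\Ind(Q)=\sum_pq^{Lp/2\pi}\,\Ind\big(Q|_{\HH_1^\Gamma,\,P=p}\big).
$$

\begin{prop}\label{prop:index}
For a regular family over a closed manifold, with vacuum manifold $\pi$, we have $\Ind(Q)=\eta^{-d}\,\Wit(\pi)$. On each eigenspace of $P$ in a sector $g\ne1$, the family $Q$ is equivariantly homotopic to a family of invertible operators.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:Q} we may replace $Q$ with $D$. If $g\neq1$, then $W$ has no zeros on $M\times V^g$, because $\Gamma$ acts freely on $\widetilde X$. So $D_{aW}^2\ge ca^2-Ca$, which is positive for large $a$.

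Let $g=1$. The operator $D$ is invertible on the orthogonal complement of $\ker Q_{\rm osc}$. This kernel is generated by the oscillators whose momentum equals their energy. Graded by momentum and parity, it is the real representation
$$
q^{-d/24}\bigotimes_{k\ge1}\Sym_{q^k}V\otimes\Lambda_{-q^k}E=\eta^{-d}\bigotimes_{k\ge1}\Sym_{q^k}(V-E-d).
$$
The family $D_W$ represents the product of the Dirac class of $V$ with the pullback by $W$ of the Thom class of $E$ \cite{Kas}. By transversality, this pullback is the pushforward of $1$ along $\widetilde X\subset M\times V$. So the equivariant index of $D_W$ is the pushforward of $1$ along $\widetilde X\to M$. Multiplying by a representation and taking invariants gives $\pi_!$ of the associated bundle on $X$. The bundle associated with $V-E$ is $T_\pi$.
\end{proof}

\section{Flat string manifolds}\label{sec:top}

Let $\pi\colon X\to M$ be a smooth map of closed manifolds, of relative dimension $d$. A \emph{flat string structure} on $\pi$ consists of a principal bundle $\widetilde X\to X$ for a finite group $\Gamma$, a representation $U$ of $\Gamma$ with a string structure, and a stable isomorphism of $-T_\pi$ with $\widetilde X\times_\Gamma U$. The case $\Gamma=1$ is a framing.

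\subsection{Superpotentials from the Pontryagin--Thom construction}

\begin{prop}\label{prop:PT}
Up to a $C^1$-small homotopy, every map $\pi$ with a flat string structure is the vacuum manifold of a regular family, with the same string structure.
\end{prop}

\begin{proof}
The sum of $4|\Gamma|$ copies of the regular representation is string. Let $V'$ be a large multiple of this sum plus a trivial line, and embed $\widetilde X$ equivariantly in $M\times V'$ over $\pi$. Let $E'$ be the representation of dimension $\dim V'-d$ that differs from $V'\oplus U$ by trivial summands. The normal bundle descends to $X$ and has large rank. So the given stable isomorphism comes from an equivariant isomorphism of the normal bundle with $\widetilde X\times E'$.

Put $V=V'\oplus\R$ and $E=E'\oplus\R$, and identify $S^{V'}$ and $S^{E'}$ with the unit spheres. The collapse is a smooth equivariant map $f\colon M\times S(V)\to S(E)$. It has an invariant regular value $e$ with preimage $\widetilde X$. Choose a smooth nondecreasing function $\theta$ that vanishes near $0$ and satisfies $\theta(a)=\sqrt a$ for $a\ge\frac12$. The map
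$$
W^0(m,y)=\theta(|y|)\,f(m,y/|y|)-e
$$
satisfies the first two conditions in \eqref{eq:symbol}. It cuts out $\widetilde X$ transversally, with the given normal data.

Let $K$ be a radial Schwartz function of integral $1$ with $\widehat K$ supported in $|k|\le\frac1{100}$. Let $W^1$ be the convolution of $W^0$ with $R^{\dim V}K(R\,\cdot)$. As $R\to\infty$, $W^1-W^0$ tends to zero uniformly with its first derivatives. So for large $R$ the two zero sets are equivariantly isotopic, together with their normal data. Now $W(m,y)=W^1(m,y/R)$ satisfies all of \eqref{eq:symbol}.
\end{proof}

\begin{rmk}\label{rmk:paths}
The same construction over $M=[0,1]$ turns a bordism with a flat string structure into a path of theories. If $W$ has no zeros, the theory can be deformed further along $W_R=\sqrt R\,W(\cdot/R)$, for $R\ge1$. The gradients of $W_R^\flat$ and $|W_R^\flat|^2$ stay bounded, and these are the only norms of $W$ used in Steps 2 and 3 of Proposition~\ref{prop:torus}. Also $|W_R^\flat(y)|^2\ge c(R+|y|)-C$. Hence $\Tr\,e^{-tH}\lesssim e^{-cR}$, and the path ends at the zero theory. For example, the disjoint union of $24$ copies of a framed $S^3$ is the vacuum manifold of a theory that deforms to zero.
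\end{rmk}

\subsection{Torsion classes are flat}

\begin{prop}\label{prop:flat}
Every torsion class $\xi\in\MString^{-d}(M)$ is represented by a map with a flat string structure.
\end{prop}

\begin{proof}
Suppose $k\xi=0$, and let $Y$ be the Spanier--Whitehead dual of $M_+$. Then $\xi$ is the Bockstein of a class $\bar\xi\in\pi_{d+1}(\MString\wedge Y/k)$. For a space $B$ over $B\String(n)$, let ${\rm M}B\to\MString$ be its Thom spectrum. Say that $B$ \emph{carries} $\bar\xi$ if this class lifts to ${\rm M}B\wedge Y/k$. For large $n$, the space $B\String(n)$ carries $\bar\xi$.

If $B$ carries $\bar\xi$, then so do the following spaces.
\begin{enumerate}
\item[(a)] Some finite complex mapping to $B$, by compactness.
\item[(b)] The total space of a fibration over $B$ with fiber $K(\Q^a,b)$, $b\ge1$. Such a fiber is acyclic mod $k$, so the Thom spectrum mod $k$ does not change.
\item[(c)] The total space of a bundle over $B$ with compact Lie structure group whose fiber is a closed manifold of Euler characteristic $1$. The Becker--Gottlieb transfer \cite{BG} followed by the projection has fiberwise degree $1$, so it is an equivalence on ${\rm M}B$.
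\end{enumerate}
These imply the following statement.
\begin{itemize}
\item[($*$)] If $B$ carries $\bar\xi$ and maps to $BK$ for a compact Lie group $K$, then $B\times_{BK}B\Gamma$ carries $\bar\xi$ for some finite subgroup $\Gamma\subset K$.
\end{itemize}
Indeed, let $N$ be the normalizer of a maximal torus $T$. Since $\chi(K/N)=1$, we may pull back to $BN$ by (c). The group $T/T_{\rm tors}$ is a rational vector space, so the extension $N$ of $N/T$ reduces to an extension $N'$ by $T_{\rm tors}$. The fiber of $BN'\to BN$ is $K(\Q^a,1)$, so we may pull back to $BN'$ by (b). Finally, $N'$ is the filtered union of its finite subgroups, and (a) applies.

Apply ($*$) with $K=\Spin(n)$. We obtain a finite group $\Gamma\subset\Spin(n)$ such that $\bar\xi$ is carried by the homotopy fiber $B_\Gamma$ of $\frac{p_1}2\colon B\Gamma\to K(\Z,4)$. It remains to replace $B_\Gamma$ by the classifying space of a group.

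Consider the sequence of $\Gamma$-modules $0\to\Z\to\Z[\Gamma]\to\Lambda\to0$ given by the norm element. The module $\Z[\Gamma]$ has no higher cohomology, so $\frac{p_1}2$ is the boundary of a class $e\in H^3(B\Gamma;\Lambda)$. Over any space mapping to $B\Gamma$, a null-homotopy of $\frac{p_1}2$ is then the same as a $3$-cocycle $h$ with local coefficients $\Z[\Gamma]$, together with a homotopy from its image to $e$. In particular $B_\Gamma$ has a tautological such $h$.

By (b) we may pass to the homotopy fiber of the rationalization of $h$, and by (a) to a finite complex $B_1$. On $B_1$ the class $h$ is torsion. Equivalently, it is a torsion class in $H^3(\widetilde B_1;\Z)$, where $\widetilde B_1$ is the $\Gamma$-cover. By Serre's theorem \cite{Gro}, every torsion class in $H^3$ of a finite complex is the Dixmier--Douady class of a $PU(a)$-bundle for some $a$. Such a bundle on $\widetilde B_1$ is a map $B_1\to BG$ over $B\Gamma$, where $G=PU(a)\wr\Gamma$. Under this map, $h$ is the pullback of a universal class $h_G\in H^3(BG;\Z[\Gamma])$.

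The group $H^3(BG;\Lambda)$ classifies extensions of $G$ by the torus $\Lambda\otimes U(1)$ \cite{Wig}. Let $K$ be the compact Lie group corresponding to the image of $h_G$ minus $e$. Then $BK$ is the space of trivializations of this difference over $BG$. By the description of $B_\Gamma$ above, there is a factorization
$$
B_1\to BK\to B_\Gamma
$$
over $B\Gamma$. So $BK$ carries $\bar\xi$.

By ($*$) again, $B\Gamma'$ carries $\bar\xi$ for some finite $\Gamma'\subset K$. The map $B\Gamma'\to B\String(n)$ is a string structure on the representation $\Gamma'\to\Gamma\subset\Spin(n)$. Applying the Bockstein shows that $\xi$ lifts to ${\rm M}B\Gamma'\wedge Y$. The Pontryagin--Thom theorem gives the required representative.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:exist} and~\ref{thm:quant}}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Corollary~\ref{cor:H} constructs $H$ in each sector, continuously in families. As a limit of the $H_\kappa$, it commutes with $P$ and $\Gamma$, so it restricts to the orbifold. Part (1) is Proposition~\ref{prop:Q} and part (2) is Proposition~\ref{prop:causal}. For part (3), sum Proposition~\ref{prop:torus} over commuting pairs. A change of basis permutes these pairs, and by Proposition~\ref{prop:free} all of them have the same multiplier. The multipliers of $\psi$ and $\lambda$ are inverse roots of unity, so only $d=\dim V-\dim E$ enters.
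\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
The class $\xi$ has a representative with a flat string structure, by Proposition~\ref{prop:flat} or by hypothesis. Apply Propositions~\ref{prop:PT} and~\ref{prop:index}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tmf}]
Pontryagin numbers detect string bordism rationally, which gives (1).

The map $\pi_*\MString\to\pi_*\tmf$ is surjective \cite{Dev}. This gives (2) in degrees not divisible by $4$, where the source is finite. In degrees divisible by $4$, all torsion in $\pi_*\tmf$ comes from framed manifolds. At the prime $2$, these classes are annihilated by a power of $c_4$, and all such classes outside the degrees $3$ mod $24$ lie in the Hurewicz image \cite{BMQ}. At the prime $3$, they are the multiples of $\beta_1^2$ and $\beta_1^4$ by powers of $\Delta^3$, and these lie in the Hurewicz image \cite{BS}. There is no torsion at other primes.

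For (3), let $Z$ be the double of a regular neighborhood of $S^1\cup_ke^2$ in a Euclidean space. It retracts onto this Moore space. The top cell gives a torsion class $\upsilon$ of degree $2$ in the stable cohomotopy of $Z$. The product $\xi\times\upsilon\in\MString^{2-d}(M\times Z)$ is the reduction of $\xi$ mod $k$, in the summand defined by the retraction. It is torsion, so Theorem~\ref{thm:quant} applies.
\end{proof}

\end{document}
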